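\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\vk{\varkappa}\def\vt{\vartheta}\def\ve{\varepsilon}
\def\D{\Delta}\def\G{\Gamma}\def\l{\lambda}\def\s{\sigma}\def\a{\alpha}
\def\no{\noindent}
\let\le\leqslant \let\ge\geqslant

\begin{document}

\title[Prescribed spectral bands on periodic graphs]
{Prescribed spectral bands for Schr\"odinger operators on discrete
periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which sets are spectra of Schr\"odinger operators on a given graph.
On any connected $\Z^d$-periodic graph, $d\ge2$, every finite union of
intervals of large enough total length is exactly the spectrum for some
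periodic potential. The required length depends only on the maximal degree.
The main tool is an inverse eigenvalue theorem: on any graph of bounded degree
with $n$ vertices, any $n$ numbers with spacing at least $L/n$ are the
eigenvalues of a Schr\"odinger operator, where $L$ depends only on the degree.
The order $1/n$ is optimal. On every infinite connected graph of bounded degree
we obtain operators with prescribed spectrum and uniformly localized
eigenfunctions. The proofs combine the Lov\'asz local lemma, a count of small
denominators along walks, and the Floquet theory of line defects.
\end{abstract}

\maketitle

\section{Introduction and main results}

The spectrum of a periodic Schr\"odinger operator on a graph is a finite union
of bands. Korotyaev and Saburova \cite{KS15}, following Lled\'o and Post
\cite{LP08}, enclosed each band between eigenvalues of finite graphs, and in
\cite{KS14} they bounded the total length of the bands. Behind such estimates
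lies the question of how far the graph restricts the position of the bands and
gaps. We treat it as an inverse problem. The graph and a set $K\subset\R$ are
given, and we look for a potential for which the spectrum is $K$. The closest
earlier results known to us are the following.

(1) For periodic Jacobi matrices on $\Z$ the inverse theory is classical
\cite{vM76}. On other graphs, gaps have been opened by changing the graph
\cite{SA00}. Khrabustovskyi and Muranova \cite{KM26} prescribed all band edges
of a weighted Laplacian. They use a $\Z$-periodic graph built according to the
number of gaps, and they choose all its vertex and edge weights.

(2) On a finite graph the question is the additive inverse eigenvalue problem.
It always has a complex solution \cite{F72}. For real solutions, the condition
of Hadeler \cite{H68} and its refinements (see \cite{CG05}) require consecutive
eigenvalues to be separated by an amount comparable with the entries of the
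matrix. With $n$ vertices the spectrum then has diameter of order $n$, so these
results give nothing for large periods or infinite graphs.

(3) On $\Z^d$, Craig \cite{Cr83} and P\"oschel \cite{P83} constructed almost
periodic potentials with prescribed eigenvalues by the KAM method; see also
\cite{DG13}. They need the differences of eigenvalues to be bounded below by a
subexponential function of the distance. On a graph of exponential growth no
bounded family of numbers has this property.

\medskip

We keep the graph and the hopping terms fixed and vary only the potential. We
show that above a certain size, which depends only on the degree, the graph
puts no restriction at all on the spectrum.

\subsection{Schr\"odinger operators on periodic graphs}
Let $\G=(V,\mathcal E)$ be a connected locally finite graph on which $\Z^d$
acts freely, $v\mapsto v+m$, with $\nu<\infty$ orbits of vertices. Loops and
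multiple edges are allowed. Let $\vk\ge2$ be the maximal degree. On $\ell^2(V)$
we consider
$$
H=\D+Q,\qquad (\D f)(v)=\sum_{(v,u)\in\mathcal E}\big(f(v)-f(u)\big).
$$
The potential $Q$ is real. It is called \emph{periodic} if it is invariant
under a subgroup of finite index in $\Z^d$. If this subgroup has $n$ orbits of
vertices, then $H$ is a direct integral of $n\times n$ Floquet matrices
$H(\vt)$, $\vt\in\T^d$. The range of the $j$-th eigenvalue of $H(\vt)$ is the
band $\s_j(H)$, and $\s(H)=\bigcup_j\s_j(H)$. For $\a\ge1$ we put
\begin{equation}\label{L}
C_0=2\log(300e^6\vk),\qquad L_\a=2500\,\vk\, e^{100\a C_0}.
\end{equation}
Thus $L_\a\le\vk^{C\a}$ with an absolute constant $C$. We write $|K|$ for the
Lebesgue measure of $K$.

\begin{theorem}\label{T1}
i) Let $d\ge2$, and let $K$ be a finite union of non-degenerate compact
intervals with $|K|\ge2\vk L_1$. Then there is a periodic potential $Q$ on $\G$
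such that
$$
\s(\D+Q)=K .
$$

ii) Let $d\ge1$. There are $c,p_0>0$, depending only on $\G$, with the
following property. If $p\ge p_0$, $n=\nu p^d$, and $\l_1,\dots,\l_n$ satisfy
$\l_{j+1}-\l_j\ge\vk L_1/n$, then for some $p\Z^d$-periodic potential
$$
\s_j(\D+Q)\subset[\l_j-e^{-cp},\l_j+e^{-cp}],\qquad j=1,\dots,n.
$$
\end{theorem}

\no\textbf{Remark.} 1) The threshold in i) does not depend on $\nu$, on the
number of intervals, or on the lengths of the individual intervals and gaps.

2) Statement i) is false for $d=1$, and it is false for small sets; see
Subsection \ref{Ex}. We do not find the best threshold, and we do not describe
the spectra whose measure lies below it.

3) By ii), all $n-1$ gaps can be opened, at prescribed places, by potentials
bounded uniformly in the period.

\subsection{Prescribed eigenvalues on graphs of bounded degree}
Let $G=(V,E)$ be any connected graph with degrees at most $\vk$, where
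$\vk\ge2$, and let $\rho$ be its graph distance. A \emph{hopping matrix} on $G$
is a Hermitian matrix $A$ with bounded diagonal such that, for $x\ne y$, we have
$|A_{xy}|\le1$, and $A_{xy}=0$ unless $x,y$ are adjacent. Examples are the
adjacency matrix and the Laplacian of a simple graph, with or without a magnetic
field. An orthonormal basis $(\psi_x)_{x\in V}$ of $\ell^2(V)$ is called
\emph{uniformly localized} if
\begin{equation}\label{UL}
\sum_{y\ne x}100^{\rho(x,y)}|\psi_x(y)|\le1,\qquad
\sum_{y\ne x}100^{\rho(x,y)}|\psi_y(x)|\le1,\qquad \forall\,x\in V.
\end{equation}

\begin{theorem}\label{T2}
Let $G$ have $n$ vertices, let $A$ be a hopping matrix on $G$, and let
$\a\ge1$. Suppose that the real numbers $\l_1,\dots,\l_n$ satisfy
$$
\l_j-\l_i\ge L_\a\Big(\frac{j-i}{n}\Big)^{\a},\qquad \forall\, i<j .
$$
Then there is a real potential $Q$ such that $A+Q$ has the eigenvalues
$\l_1,\dots,\l_n$ and a uniformly localized basis of eigenvectors. In
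particular, this holds whenever $\l_{j+1}-\l_j\ge L_1/n$ for all $j$.
\end{theorem}

\begin{theorem}\label{T3}
Let $G$ be infinite, let $A$ be a hopping matrix on $G$, and let $\a\ge1$. Let
$\mu$ be a compactly supported probability measure on $\R$ such that
$\mu(I)\le(|I|/L_\a)^{1/\a}$ for every interval $I$. Then there is a bounded
real potential $Q$ such that
$$
\s(A+Q)=\operatorname{supp}\mu
$$
and $A+Q$ has a uniformly localized basis of eigenvectors with distinct
eigenvalues.
\end{theorem}

\no\textbf{Remark.} 1) For sparse matrices, Theorem \ref{T2} lowers the spacing
required in \cite{H68} from order $1$ to order $1/n$. This order cannot be
improved; see Subsection \ref{Ex}.

2) Theorems \ref{T2} and \ref{T3} assume no symmetry and no growth condition.
They apply to trees, expanders and all Cayley graphs of finitely generated
groups. Large independent random potentials also give localization on such
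graphs \cite{AM93}, but they do not allow one to prescribe the eigenvalues, and
already on $\Z^d$ their eigenfunctions are not uniformly localized
\cite{DJLS96}.

3) On a graph of exponential growth, eigenvalues attached to vertices at
distance $r$ can be $e^{-cr}$ apart. An estimate made one scale at a time then
loses a fixed amount of decay at each scale. We instead distribute the
eigenvalues over the vertices so that the \emph{product} of the denominators
along any walk is under control. The treatment of self-intersections in Lemma
\ref{Ldiag} uses an idea of Imbrie \cite{I16}: probabilistic estimates are
needed only for nearly geodesic walks, since the other walks have length to
spare.

\section{Proof of the inverse eigenvalue theorems}

\subsection{Admissible labelings}
A \emph{labeling} is a map $u:V\to\R/\Z$. Let $\|\cdot\|$ denote the distance
to $0$ in $\R/\Z$, and put
$$
w(x,y)=\log\frac1{\|u(x)-u(y)\|}\in[\log2,\infty].
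$$
Let $(z_0,\dots,z_\ell)$ be a walk in $G$, with $\ell\ge1$. An \emph{interval}
of the walk is $I=[i,j]$ with integers $0\le i<j\le\ell$. A \emph{step} is an
interval of length one. We write
$$
\ell(I)=j-i,\qquad \rho(I)=\rho(z_i,z_j),\qquad w(I)=w(z_i,z_j).
$$
A family of intervals is \emph{laminar} if any two of them are nested or have
no common step.

A \emph{pattern} of length $\ell$ is a walk of length $\ell$ together with a
nonempty laminar family $\mathcal F$, such that the pairs $\{z_i,z_j\}$,
$[i,j]\in\mathcal F$, are distinct and are the edges of a forest. These pairs
need not be edges of $G$. The labeling is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{I\in\mathcal F}w(I)\le C_0\,\ell\qquad\text{for every pattern.}
\end{equation}
An admissible labeling is injective, and it remains admissible on every
connected subgraph.

We use two forms of the Lov\'asz local lemma. Let $B_1,\dots,B_N$ be events,
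and suppose that there are $t_i\in[0,1)$ with
\begin{equation}\label{LLL}
\mathbb P(B_i)\le t_i\prod_{j\sim i,\ j\ne i}(1-t_j),\qquad \forall\, i.
\end{equation}
\emph{Then with positive probability none of the $B_i$ occurs, in each of the
following two settings.}

(a) \emph{Each $B_i$ is determined by a finite set of variables from an
independent family, and $j\sim i$ means that the two sets intersect}
\cite{EL75}.

(b) \emph{Each $B_i$ says that a uniformly random bijection between two finite
sets extends a given partial injection, and $j\sim i$ means that the two
injections have intersecting domains or intersecting images} \cite{ES91,LS07}.

\begin{lemma}\label{Llab}
i) If $G$ has $n$ vertices, there is an admissible bijection
$u:V\to\frac1n\Z/\Z$.

ii) If $G$ is infinite, there is an admissible labeling with dense range.
\end{lemma}

\begin{proof}
A laminar family on $[0,\ell]$ is contained in a maximal one. A maximal family
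is a binary bracketing of the $\ell$ steps and has $2\ell-1$ members. Hence
there are at most $4^\ell\cdot4^\ell$ laminar families. At most
$(\ell+1)\vk^\ell\le(2\vk)^\ell$ walks of length $\ell$ pass through a given
vertex. For a pattern $\pi$ of length $\ell$, let $S_\pi$ be the set of ends of
the edges of its forest. The forest has at most $\ell$ edges, and
$\#S_\pi\le2\ell$. Let $B_\pi$ be the event that \eqref{adm} fails for $\pi$.

Suppose first that the labels are independent and uniform on $\R/\Z$ or on
$\frac1n\Z/\Z$. The differences of labels along the edges of a forest are then
independent and uniform. For a uniform variable $\zeta$ we have
$\mathbb E\big(\|\zeta\|^{-1/2};\,\zeta\ne0\big)\le2\sqrt2<3$. By Markov's
inequality, the probability that $B_\pi$ occurs and the labels on $S_\pi$ are
distinct is at most $3^\ell e^{-C_0\ell/2}$. For each of the two random
labelings used below we will check that
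\begin{equation}\label{PB}
\mathbb P(B_\pi)\le e^{2\ell}\,3^\ell e^{-C_0\ell/2}.
\end{equation}
By \eqref{L}, this gives, for every vertex $x$,
\begin{equation}\label{sumB}
\sum_{\pi:\ x\in S_\pi}e^{2\#S_\pi}\,\mathbb P(B_\pi)
\le\sum_{\ell\ge1}\big(96e^6\vk\,e^{-C_0/2}\big)^\ell<\frac12 .
\end{equation}

i) Let $u$ be a uniformly random bijection. Its restriction to a set of $s$
vertices takes each injective value with probability $(n-s)!/n!\le(e/n)^s$.
This proves \eqref{PB}.

Consider all injections $\beta:S_\pi\to\frac1n\Z/\Z$ that violate \eqref{adm}
for some pattern $\pi$. To the event that $u$ extends $\beta$ we assign the
number $t_\beta$, equal to its probability times $e^{2\#S_\pi}$. By
\eqref{sumB}, the sum of the $t_\beta$ over those $\beta$ whose domain contains
a given vertex is less than $1/2$. Each event $B_\pi$ is invariant under
rotation of the labels. Therefore
$\mathbb P\big(B_\pi,\ a\in u(S_\pi)\big)=\mathbb P(B_\pi)\,\#S_\pi/n$ for every
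label $a$. Averaging \eqref{sumB} over $x$, we see that the sum of the $t_\beta$
over those $\beta$ whose image contains $a$ is also less than $1/2$. Since
$1-t\ge e^{-2t}$ on $[0,1/2]$, the product in \eqref{LLL} is at least
$e^{-2\#S_\pi}$. Thus (b) applies.

ii) Let $I_1,I_2,\dots$ be the closed dyadic arcs of $\R/\Z$. Choose distinct
vertices $x_j$ with $\rho(x_j,x_i)\ge2^j\log(1/|I_j|)$ for all $i\ne j$. Let the
labels be independent, with $u(x_j)$ uniform on $I_j$ and all other labels
uniform on $\R/\Z$.

If $S_\pi$ contains at most one $x_j$, then by rotation invariance
$\mathbb P(B_\pi)$ is the same as for uniform labels. Otherwise
$\log(1/|I_j|)\le2^{-j}\ell$ for each $x_j\in S_\pi$, so the joint density of
the labels on $S_\pi$ is at most $e^\ell$. In both cases \eqref{PB} holds. Now
(a), with $t_\pi=e^{2\#S_\pi}\mathbb P(B_\pi)$, shows that any finite number of
the conditions \eqref{adm} can be met together with $u(x_j)\in I_j$ for all $j$.
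These conditions are closed in the compact space $(\R/\Z)^V$, so they can all be
met at once.
\end{proof}

\subsection{Small denominators}
A \emph{diagram} is a walk with a laminar family of \emph{marked} intervals,
subject to the following condition. Each marked interval $I=[i,j]$ has
$z_i\ne z_j$, and it contains a step $[c,c+1]$, lying in no smaller marked
interval, such that
\begin{equation}\label{cut}
\rho(z_i,z_c)+1\ge\rho(I)/2,\qquad \rho(z_{c+1},z_j)+1\ge\rho(I)/2 .
\end{equation}
A smaller marked interval $J\subset I$ lies on one side of this step. Hence
\begin{equation}\label{nest}
\ell(I)-\ell(J)\ge\rho(I)/2 .
\end{equation}
The \emph{cost} of a diagram is the sum of $w(I)$ over its marked intervals.
Unlike in a pattern, the same pair of vertices may occur many times.

\begin{lemma}\label{Ldiag}
If the labeling is admissible, then the cost of a diagram of length $\ell$ is at
most $100\,C_0\,\ell$.
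\end{lemma}

\begin{proof}
Suppose not, and take a counterexample with the fewest marked intervals. For a
marked interval $I$, let $W(I)$ be the sum of $w(J)$ over all marked
$J\subseteq I$. Replace the part $I$ of the walk by a geodesic with the same
ends, and delete the marked intervals $J\subseteq I$. The result is a diagram
with fewer marked intervals, so it satisfies the bound. Therefore
\begin{equation}\label{str}
W(I)>100\,C_0\big(\ell(I)-\rho(I)\big)\qquad\text{for every marked } I.
\end{equation}
We will show by induction on $\ell(I)$ that
\begin{equation}\label{ind}
W(I)\le4C_0\,\ell(I).
\end{equation}
Summing \eqref{ind} over the maximal marked intervals then gives a
contradiction.

Fix a marked interval $I$, and assume \eqref{ind} for all marked
$J\subsetneq I$. By \eqref{adm} we have $w(I)\le C_0\ell(I)$, so
$W(I)\le5C_0\ell(I)$. Together with \eqref{str} this gives
\begin{equation}\label{geo}
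\ell(J)-\rho(J)\le\ell(J)/20\qquad\text{for all marked } J\subseteq I.
\end{equation}

A \emph{loop} is an interval $[s,t]\subseteq I$ with $z_s=z_t$. Call a step of
$I$ \emph{closed} if it lies in a loop, and \emph{free} otherwise. A minimal
family of loops covering the closed steps splits into two subfamilies, each
consisting of loops without common steps. Erasing the loops of one subfamily
leaves a walk with the same ends, so their total length is at most
$\ell(I)-\rho(I)$. By \eqref{geo}, there are at most $\ell(I)/10$ closed steps.

Consider the marked intervals $J\subseteq I$ in which at least one fifth of the
steps are closed. The interval $I$ is not one of them. The maximal ones have no
common steps, and their total length is at most $\ell(I)/2$. By the induction
hypothesis, these intervals and all marked intervals inside them contribute at
most $2C_0\ell(I)$ to $W(I)$.

Let $\mathcal R$ be the family of the remaining marked intervals in $I$. In each
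$J\in\mathcal R$ fewer than one fifth of the steps are closed. If
$J'\subsetneq J$ both belong to $\mathcal R$, then \eqref{nest} and \eqref{geo}
give $\ell(J)-\ell(J')>\ell(J)/5$. So $J$ has a free step outside $J'$. Thus the
members of $\mathcal R$ have distinct nonempty sets of free steps.

For $t\in I$ let $\phi(t)$ be the number of free steps of $I$ before $t$. If
$z_s=z_t$, then $\phi(s)=\phi(t)$, so $\phi(t)$ depends only on the vertex
$z_t$. The intervals $[\phi(s),\phi(t)]$, $[s,t]\in\mathcal R$, are distinct and
non-degenerate, and they form a laminar family. In such a family each interval
is the longest one with its left end or the longest one with its right end;
otherwise two intervals would overlap without being nested.

Split $\mathcal R$ into two parts accordingly. In the first part each integer is
the left end of at most one interval. In the second it is the right end of at
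most one. Hence in each part the pairs $\{\phi(s),\phi(t)\}$ are the edges of a
forest. Since $\phi$ is a function of the vertex, the same holds for the pairs
$\{z_s,z_t\}$. Applying \eqref{adm} to each part, on the walk $I$, we get
$\sum_{J\in\mathcal R}w(J)\le2C_0\ell(I)$. This proves \eqref{ind}.
\end{proof}

\subsection{Construction of the potential}

\begin{proposition}\label{P}
Let $G$ be finite, let $A$ be a hopping matrix on $G$, and let $u$ be an
admissible labeling. Let the real numbers $\l_x$, $x\in V$, satisfy
$|\l_x-\l_y|\ge L_\a\|u(x)-u(y)\|^\a$. Then there are a real potential $Q$ and a
uniformly localized basis $(\psi_x)$ such that $(A+Q)\psi_x=\l_x\psi_x$ for all
$x$.
\end{proposition}

\begin{proof}
We may assume that $A$ has zero diagonal. Put $\theta=1/L_\a$, so that
\begin{equation}\label{den}
|\l_x-\l_y|^{-1}\le\theta e^{\a w(x,y)},\qquad x\ne y .
\end{equation}

\emph{Step 1: a majorant.} For $x\ne y$ let $E(x,y)$ be the set of ordered pairs
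$(z,z')$ of adjacent vertices with
$$
\rho(x,z)+1\ge\rho(x,y)/2,\qquad \rho(z',y)+1\ge\rho(x,y)/2 .
$$
Put $m_{xx}=1$. For $x\ne y$ define $m_{xy}$ as the power series in $\theta$,
without constant term, determined by
\begin{equation}\label{m}
m_{xy}=2\sum_{z\ne x,y}m_{xz}m_{zy}
+2\theta e^{\a w(x,y)}\sum_{(z,z')\in E(x,y)}m_{xz}m_{z'y}.
\end{equation}
Its coefficients are nonnegative, and $m_{xy}=m_{yx}$. The middle step of a
geodesic from $x$ to $y$ belongs to $E(x,y)$, so $m_{xy}>0$ by induction on
$\rho(x,y)$.

Iterating \eqref{m} writes $m_{xy}$ as a sum of terms, each attached to a
diagram on a walk from $x$ to $y$. The first sum in \eqref{m} concatenates two
diagrams. The second joins two diagrams, possibly of length zero, by the step
$(z,z')$ and marks the whole interval. The definition of $E(x,y)$ gives
\eqref{cut}. A term of length $\ell$ equals $\theta^\ell e^{\a\cdot\rm cost}$
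times a power of $2$. For a fixed walk these powers of $2$ add up to at most
$t_\ell$, where the series $T(s)=\sum_{\ell\ge1}t_\ell s^\ell$ is determined by
$$
T=2T^2+2s(1+T)^2 .
$$
For $s=1/25$ and $T\le1/4$ the right side is at most $1/4$. By induction on the
partial sums, $T(1/25)\le1/4$. At most $\vk^\ell$ walks of length $\ell$ start
at $x$. Hence Lemma \ref{Ldiag} and \eqref{L} give
\begin{equation}\label{msum}
\sum_{y\ne x}100^{\rho(x,y)}m_{xy}
\le\sum_{\ell\ge1}t_\ell\big(100\,\vk\,\theta\,e^{100\a C_0}\big)^\ell
=T(1/25)\le\frac14 .
\end{equation}

\emph{Step 2: a self-improving bound.} Let $0\le\tau\le1$ and $H=\tau A+Q$.
Suppose that $H$ has an orthonormal basis of eigenvectors with
\begin{equation}\label{boot}
H\psi_x=\l_x\psi_x,\qquad |\psi_x(y)|\le m_{xy},\qquad\forall\,x,y .
\end{equation}
We claim that the inequality is strict for $x\ne y$. By \eqref{msum},
$|\psi_x(x)|\ge0.99$. Fix $x\ne y$, and let $\chi$ be the indicator of the ball
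$\{z:\rho(x,z)<\rho(x,y)/2\}$. This ball contains $x$ and does not contain $y$.
We have
\begin{multline*}
(\l_x-\l_y)\sum_z\chi(z)\psi_x(z)\overline{\psi_y(z)}
=\langle(\chi H-H\chi)\psi_x,\psi_y\rangle\\
=\tau\sum_{z,z'}\big(\chi(z')-\chi(z)\big)A_{z'z}\,\psi_x(z)\overline{\psi_y(z')}.
\end{multline*}
A nonzero term in the last sum comes from an edge with exactly one end in the
ball, and then $(z,z')\in E(x,y)$. Isolate the term $z=x$ in the first sum, and
use \eqref{den} and \eqref{m}. This gives
$$
|\psi_x(x)|\,|\psi_y(x)|\le\sum_{z\ne x,y}m_{xz}m_{zy}
+\theta e^{\a w(x,y)}\sum_{(z,z')\in E(x,y)}m_{xz}m_{z'y}=\frac{m_{xy}}2 .
$$
Hence $|\psi_y(x)|<m_{xy}$, as claimed.

\emph{Step 3: continuation.} Let $\mathcal T$ be the set of $\tau\in[0,1]$ for
which \eqref{boot} holds with some real $Q$. It contains $0$. It is closed,
because $|Q(x)|\le\|H\|=\max_y|\l_y|$ and the orthonormal bases form a compact
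set.

Let $\tau\in\mathcal T$. The eigenvalues are simple, so they and their spectral
projections depend smoothly on $(\tau,Q)$. The Jacobian matrix of the
eigenvalues with respect to $Q$ is $\big(|\psi_x(y)|^2\big)_{x,y}$. It is
strictly diagonally dominant, hence invertible. By the implicit function
theorem, for nearby $\tau$ we can adjust $Q$ so that the eigenvalues do not
change. The strict inequalities of Step 2 persist. Thus $\mathcal T$ is open in
$[0,1]$, and so $1\in\mathcal T$. Finally, \eqref{msum} and the symmetry of $m$
give \eqref{UL}.
\end{proof}

\no\textbf{Proof of Theorem \ref{T2}.} Take $u$ from Lemma \ref{Llab} i), and
put $\l_x=\l_j$ if $u(x)=j/n$. Since $\|(j-i)/n\|\le|j-i|/n$, Proposition
\ref{P} applies. \qed

\medskip

\no\textbf{Proof of Theorem \ref{T3}.} Take $u$ from Lemma \ref{Llab} ii), with
values represented in $(0,1]$. Put
$$
\l_x=\min\big\{\l:\ \mu((-\infty,\l])\ge u(x)\big\}.
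$$
The measure $\mu$ has no atoms, so the interval between $\l_x$ and $\l_y$ has
measure $|u(x)-u(y)|$. Hence $|\l_x-\l_y|\ge L_\a\|u(x)-u(y)\|^\a$. Since $u$
has dense range, the $\l_x$ form a dense subset of $\operatorname{supp}\mu$.

Apply Proposition \ref{P} to the balls of radius $r=1,2,\dots$ about a fixed
vertex. Distances in a ball are not smaller than in $G$, so \eqref{UL} holds
with the distance of $G$. The potentials are uniformly bounded. Along a
subsequence the potentials and the eigenvectors converge pointwise to $Q$ and
$\psi_x$. The bounds \eqref{UL} make the tails of all rows and columns uniformly
small. Therefore \eqref{UL} and the identities
$$
(A+Q)\psi_x=\l_x\psi_x,\qquad\langle\psi_x,\psi_y\rangle=\delta_{xy},\qquad
\sum_x|\psi_x(y)|^2=1
$$
pass to the limit. The last identity shows that the system $(\psi_x)$ is
complete. \qed

\section{Proof of the main result}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. Fix one vertex in each
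orbit. Every vertex $v$ is then the translate of a fixed vertex by a unique
vector $[v]\in\Z^d$, and $[v]$ changes by a bounded amount along an edge.

\subsection{Thin bands}\label{thin}
\textbf{Proof of Theorem \ref{T1} ii).} The graph $\G_p=\G/p\Z^d$ has
$n=\nu p^d$ vertices, and its Laplacian divided by $\vk$ is a hopping matrix.
Theorem \ref{T2} gives a potential $Q_p$ on $\G_p$ for which $\D+Q_p$ has the
prescribed eigenvalues and a uniformly localized eigenbasis $(\psi_x)$. We write
$\l_x$ for the eigenvalue of $\psi_x$, and we normalize $\psi_x(x)>0$. Lift
$Q_p$ to $\G$, and let $H_p=\D+Q_p$ on $\G$.

There is $c_1=c_1(\G)>0$ such that, for large $p$ and $R=\lfloor c_1p\rfloor$,
every ball of radius $R+1$ in $\G$ projects isomorphically onto a ball of
$\G_p$. Restrict $\psi_x$ to the ball of radius $R$ about $x$ and lift it to
$\G$, denoting the lifted centre again by $x$. By \eqref{UL}, the resulting
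function $\varphi_x$ satisfies
\begin{equation}\label{phi}
\|(H_p-\l_x)\varphi_x\|\le\vk\,100^{-R},\qquad
\|\varphi_x-\delta_x\|\le0.0101 .
\end{equation}
The supports involved project injectively to $\G_p$, so the same estimates hold
in every Floquet fiber. Hence every matrix $H_p(\vt)$ has an eigenvalue within
$\ve=2\vk\,100^{-R}$ of each $\l_x$. For large $p$ these $n$ neighborhoods are
disjoint, so each contains exactly one eigenvalue. \qed

\medskip

We turn to part i). Put $h=|K|/n$. Divide each component of $K$ into equal
subintervals, $n$ in all, whose lengths lie between $0.99h$ and $1.01h$. This is
possible for large $p$. Let the prescribed eigenvalues be the midpoints of these
subintervals. Their spacing is at least $0.99h\ge\vk L_1/n$, so the construction
above applies. We have $\ve/h\to0$ as $p\to\infty$. From now on $p$ is large and
fixed.

The bands of $H_p$ are thin and lie in $K$. We will add further bands that fill
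the rest of $K$.

\subsection{Line defects}
Let $Z'$ be the group generated by $pe_2,\dots,pe_d$. All operators below commute
with $Z'$. For such an operator $H$ we write $H(t)$, $t\in\T^{d-1}$, for its
fibers, which act on $\ell^2(V/Z')$. A \emph{line defect} is an operator
$$
D=H_p+g\,\mathbf 1_{x+Z'},\qquad g\in\R .
$$
Its fibers are rank one perturbations of $H_p(t)$. Put
$$
r(E,t)=\big\langle(H_p(t)-E)^{-1}\delta_x,\delta_x\big\rangle .
$$
In a gap of $H_p$ the function $r$ is strictly increasing in $E$, and the
eigenvalues of $D(t)$ are the zeros of $1/g+r(E,t)$.

\begin{lemma}\label{Ldef}
For each $x$ and each choice of sign there is $g$ with $|g\mp h/4|\le h/100$
and the following properties. For all $t$, the operator $D(t)$ has a simple
eigenvalue $\xi(t)$ within $h/100$ of $\l_x+g$, and the rest of its spectrum
lies within $h/100$ of the set $\{\l_y\}$. The function $\xi$ is continuous and
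not constant.
\end{lemma}

\begin{proof}
Let $P_y$ be the spectral projection of $H_p(t)$ for the interval
$[\l_y-\ve,\l_y+\ve]$. By \eqref{phi},
$$
\|(1-P_x)\delta_x\|\le0.0101+O(\ve/h)\le1/80 .
$$
Let $\Pi$ be the orthogonal projection onto the line spanned by $P_x\delta_x$.
Then $D(t)$ differs from $\sum_y\l_yP_y+g\Pi$ by at most
$\ve+|g|/80\le h/100$ in norm. The latter operator has the simple eigenvalue
$\l_x+g$, and the rest of its spectrum is contained in $\{\l_y\}$. This proves
everything except that $\xi$ is not constant.

The matrix element $\langle(H_p-E)^{-1}\delta_x,\delta_{x+pe_2}\rangle$ is a
nonconstant Fourier mode of $r(E,\cdot)$, and it is analytic on the connected
set $\mathbb C\setminus\s(H_p)$. Its leading term at $E=\infty$ is a nonzero
multiple of the number of shortest walks from $x$ to $x+pe_2$. Since $\G$ is
connected, it does not vanish identically. Hence $r(E,\cdot)$ is constant for
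only finitely many $E$ within $h/50$ of $\l_x\pm h/4$. If $\xi$ is constant, then
$g=-1/r(E,\cdot)$ for one of these $E$. This excludes only finitely many values
of $g$.
\end{proof}

Fix $2n$ such defects, one for each point $\l_x\pm h/4$. We call
$\xi(\T^{d-1})=[\xi^-,\xi^+]$ the \emph{special band} of the defect. It lies in
a gap of $H_p$, within $h/50$ of $\l_x\pm h/4$, and its length is positive and
at most $h/50$.

We will add constants $s$ with $|s|\le0.3h$ to the defects. The special band of
$D+s$ is $[\xi^-+s,\xi^++s]$. Every point of $K$ is within $0.26h$ of some point
$\l_x\pm h/4$. So such a shift can bring any chosen point of the corresponding
special band to the given point of $K$. All the other spectrum of $D+s$ lies in
$K$, at distance at least $0.18h$ from $\R\setminus K$. The same is true of the
whole spectrum of $H_p+s(\cdot)$, for any function with $|s(\cdot)|\le0.3h$.

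Let $M$ be a large integer. The \emph{tile} $(D,s)$ is the slab
$0\le[v]_1<Mp$ with the potential $Q_p+s$, to which the line of $D$ is added
after a translation by a multiple of $pe_1$ to the middle period of the slab.
A periodic sequence of tiles, placed side by side, defines a periodic potential
on $\G$.

\begin{lemma}\label{Lloc}
Let $H$ be the operator defined by a periodic sequence of tiles. As
$M\to\infty$, the following holds uniformly in $t$ and in the sequence.

i) Every point of $\s(H(t))$ is within $o(1)$ either of a number $\xi(t)+s$
belonging to one of the tiles, or of a point of $K$ at distance at least $0.18h$
from $\R\setminus K$.

ii) For each tile $(D,s)$ of the sequence, $\s(H)$ has points within $o(1)$ of
$\xi^-+s$ and of $\xi^++s$.
\end{lemma}

\begin{proof}
i) Take functions $\chi_l$ of $[v]_1$, supported in slabs of width $Mp/4$, such
that
$$
\sum_l\chi_l^2=1,\qquad \sum_l\|[\D(t),\chi_l]f\|^2\le CM^{-2}\|f\|^2 .
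$$
On each of these slabs the potential agrees either with that of a translate of
some $D+s$, or with that of some $H_p+s(\cdot)$. Let $\eta$ be the distance from
$E$ to the union of the spectra of the $t$-fibers of these operators. Then
$$
\eta\|f\|\le\Big(\sum_l\|(H(t)-E)\chi_lf\|^2\Big)^{1/2}
\le\|(H(t)-E)f\|+C^{1/2}M^{-1}\|f\| .
$$
For $E\in\s(H(t))$ this gives $\eta\le C^{1/2}/M$.

ii) Take $t$ with $\xi(t)=\xi^\pm$ and cut off the eigenvector of $D(t)$ to the
tile. This gives an approximate eigenvector of $H(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} i)}
For each endpoint $b$ of a component of $K$, let $D_b$ be the defect whose point
$\l_x\pm h/4$ is the nearest to $b$ in that component. Let $\xi_b$ be its
eigenvalue. Let $4\delta$ be the smallest length of the special bands of the
defects $D_b$, so that $0<\delta\le h/200$. Put
$$
K'=\{E\in K:\ \operatorname{dist}(E,\R\setminus K)\ge\delta\}.
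$$

\emph{Step 1: tiles for $K'$.} Let $E_0\in K'$. If $E_0$ is within $h/10$ of an
endpoint $b$ of its component, take $D=D_b$. Otherwise take a defect of that
component whose point $\l_x\pm h/4$ is the nearest to $E_0$. Choose $s<s'$ such
that the special bands of $D+s$ and $D+s'$ contain $E_0$ in their interiors and
are contained in the interior of $K$. Near a right endpoint this is achieved by
placing $E_0$ less than $\delta$ below the tops of these bands, and near a left
endpoint symmetrically. Next choose $t^1,t^2,t^3$ such that
\begin{equation}\label{ttt}
\xi(t^1)<E-s'<\xi(t^2)<E-s<\xi(t^3)
\end{equation}
for $E=E_0$. Then \eqref{ttt} holds for all $E$ in a closed neighborhood of
$E_0$. Finitely many of these neighborhoods cover $K'$. We obtain a finite list
of pairs $(D_i,s_i)$, $i=1,\dots,q$, which we call \emph{ordinary} tiles, and a
finite set $S\subset\T^{d-1}$ of points $t^j$.

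Fix $\tau\in(0,\delta/2)$ such that all gaps of $K$ are longer than $4\tau$, and
all special bands of the ordinary tiles are at distance more than $2\tau$ from
$\R\setminus K$. For each endpoint $b$ we add one \emph{edge} tile
$(D_b,\,b-\xi_b^\pm+\tau_b)$. Here the sign is $+$ for a right endpoint and $-$
for a left one, and $\tau_b\in[-\tau,\tau]$ is a parameter. All shifts are at
most $0.3h$ in modulus. We take $M$ so large that the errors in Lemma \ref{Lloc}
are less than $\tau/2$. It will be increased once more in Step 2.

\emph{Step 2: counting functions of the tiles.} Repeat the $i$-th ordinary tile
periodically. Let $n_i(E,t)$ be the number of eigenvalues $\le E$ of the
resulting Floquet matrix at $(\vt_1,t)$, averaged over $\vt_1$. This is a bounded
nondecreasing function of $E$.

Up to the shift $s_i$, this Floquet matrix is a rank one perturbation of the
Floquet matrix of $H_p$ with period $Mp$ in the first direction. Let
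$r_M(E,\vt_1,t)$ be the diagonal entry of the resolvent of the latter matrix at
the defect. The resolvent kernel of $H_p$ decays exponentially, so $r_M\to r$ as
$M\to\infty$, uniformly in $(\vt_1,t)$ and locally uniformly for $E$ in a gap of
$H_p$.

Let $E-s_i$ lie in a gap of $H_p$ and let $1/g+r_M(E-s_i,\vt_1,t)\ne0$. Then the
number of eigenvalues $\le E$ equals a number independent of $(\vt_1,t)$, plus
$1$ if $1/g+r_M(E-s_i,\vt_1,t)>0$. In the gap containing the special band, the
sign of $1/g+r(E-s_i,t)$ is the sign of $E-s_i-\xi(t)$. We now fix $M$ so large
that $r$ and $r_M$ give the same signs in all the finitely many situations
\eqref{ttt}.

Let $F(E)$ be the matrix with entries $n_i(E,t)-n_i(E,t')$. Its rows are indexed
by $(t,t')\in S\times S$ and its columns by $i$. By \eqref{ttt}, the rows
$(t^1,t^2)$, $(t^2,t^3)$ and the columns of $(D,s')$, $(D,s)$ form the
$2\times2$ identity matrix. Thus $F(E)$ has such a submatrix for every $E\in K'$.

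\emph{Step 3: avoiding cancellation.} We claim that for almost every
$\omega\in[1,2]^q$,
\begin{equation}\label{inf}
\inf_{E\in K'}|F(E)\,\omega|>0 .
\end{equation}
Let $\eta>0$. The entries of $F$ are differences of bounded monotone functions.
So $K'$ can be divided into $O(1/\eta)$ sets, on each of which $F$ oscillates by
at most $\eta$. Fix a point $E_1$ in one of these sets. If $|F(E)\omega|\le\eta$
for some $E$ in the same set, then $|F(E_1)\omega|=O(\eta)$. Because of the
identity submatrix, this confines $\omega$ to a set of measure $O(\eta^2)$. Hence
the set where \eqref{inf} fails has measure $O(\eta)$ for every $\eta$. This
proves the claim. Fix $\omega$ satisfying \eqref{inf}.

\emph{Step 4: $K'$ lies in the spectrum.} Let $H$ be defined by the periodic
sequence whose period consists of a run of $\lfloor N\omega_i\rfloor$ copies of
the $i$-th ordinary tile for each $i$, followed by one copy of each edge tile.
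Let $\mathcal N(E,\vt_1,t)$ be the number of eigenvalues $\le E$ of its Floquet
matrix.

Cutting the period into the runs and the edge tiles is a perturbation whose rank
is bounded independently of $N$. The same holds for closing a run into a ring
with a quasi-periodic boundary condition. For a ring of $k$ copies of the $i$-th
tile, the number of eigenvalues $\le E$, averaged over the boundary phase, is
$k\,n_i(E,t)$. Therefore
$$
\mathcal N(E,\vt_1,t)=N\sum_{i=1}^q\omega_i\,n_i(E,t)+O(1),
$$
uniformly in $N$, $E$, $\vt_1$, $t$ and the parameters $\tau_b$. By \eqref{inf}
we can fix $N$ so large that $\mathcal N(E,\cdot,\cdot)$ is not constant for any
$E\in K'$. For $E\notin\s(H)$ this function is constant, as in the usual approach
to the Bethe--Sommerfeld problem \cite{DT82}. Hence $K'\subset\s(H)$ for all
values of the parameters $\tau_b$.

\emph{Step 5: the edges.} By Lemma \ref{Lloc} i), the spectrum of $H$ lies within
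$3\tau/2$ of $K$. Let $b$ be a right endpoint. Then $b+2\tau$ never belongs to
$\s(H)$, so
$$
f_b=\max\big(\s(H)\cap(-\infty,b+2\tau]\big)-b
$$
is a continuous function of the parameters. If $\tau_b=\tau$, then $f_b>0$ by
Lemma \ref{Lloc} ii). If $\tau_b=-\tau$, then $f_b<0$ by Lemma \ref{Lloc} i). For
a left endpoint put
$$
f_b=\min\big(\s(H)\cap[b-2\tau,\infty)\big)-b ;
$$
it has the same properties. By the Poincar\'e--Miranda theorem there are values
of the parameters for which all $f_b$ vanish. For these values $\s(H)\subset K$,
and all endpoints of $K$ belong to $\s(H)$.

It remains to show that $[b-\delta,b]\subset\s(H)$ for a right endpoint $b$. Left
endpoints are treated symmetrically. Choose $t_b$ with $\xi_b(t_b)=\xi_b^-$.
Every tile whose special band comes within $h/20$ of $b$ in this component has
the form $(D_b,s)$ with $\xi_b^++s\le b+\tau$. For such a tile,
$$
\xi_b(t_b)+s\le b+\tau-4\delta .
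$$
By Lemma \ref{Lloc} i), the fiber $H(t_b)$ has no spectrum in
$[b-\delta,b+2\tau]$. Consider the highest band of $H$ below $b+2\tau$. Its top
is $b$, and at $t=t_b$ its band function is less than $b-\delta$. So this band
contains $[b-\delta,b]$. Together with Step 4, this gives $\s(H)=K$. \qed

\subsection{Examples}\label{Ex}
1) \emph{A size condition is necessary.} Let the graph be simple, let $x$ be a
vertex of degree $\vk$, and suppose that $\s(\D+Q)\subset[a-r,a+r]$. Then
$$
r^2\ge\|(\D+Q-a)\delta_x\|^2\ge\vk .
$$
So no interval shorter than $2\sqrt\vk$ is a spectrum. Likewise, on $n$ vertices
no arithmetic progression with difference less than $2\sqrt\vk/n$ is the set of
eigenvalues. Thus the order $1/n$ in Theorem \ref{T2} is optimal, and the
thresholds must grow like a power of $\vk$. We have made no attempt to optimize
the exponent in \eqref{L}.

2) \emph{The condition $d\ge2$ is necessary.} On $\G=\Z$ the spectrum of every
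periodic Schr\"odinger operator has measure at most $4$; see, for example,
\cite{KS14}. So Theorem \ref{T1} i) fails on $\Z$ for every value of the
threshold.

3) \emph{Cantor spectrum.} Let $\mathcal C\subset[0,1]$ be the middle-third
Cantor set, and let $\a=\log3/\log2$. Its natural measure satisfies
$\mu(I)\le4|I|^{1/\a}$, and $4^\a=9$. By Theorem \ref{T3}, for every
$a\ge9L_\a$ the set $a\,\mathcal C$ is the spectrum of a Schr\"odinger operator
with uniformly localized eigenfunctions on every infinite connected simple graph
with degrees at most $\vk$. More generally, by Frostman's lemma, every compact
set of positive Hausdorff dimension has a dilate that contains such a spectrum.

\end{document}
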